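\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\W}{\mathscr W}
\newcommand{\cP}{\mathscr P}
\newcommand{\cG}{\mathscr G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\renewcommand{\O}{\mathcal O}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fW}{\mathfrak W}
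\newcommand{\m}{\mathfrak m}
\newcommand{\GG}{\mathbb G}
\newcommand{\hX}{\widehat{\X}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{char}

\begin{document}
\title{Formal GAGA for Good Moduli Spaces with Arbitrary Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the finiteness, comparison and existence theorems of formal geometry all hold for a good moduli space over a complete local ring. We assume neither affine stabilizers nor enough vector bundles. The first two theorems hold exactly when two ranks attached to the stabilizers are constant. The third then holds exactly when a certain exponential relation is absent, which is automatic in positive residue characteristic.
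\end{abstract}
\maketitle

\section{Introduction}

A morphism $\X\to\spec A$ from a Noetherian algebraic stack is a \emph{good moduli space} if $\Gamma(\X,\O_\X)=A$ and $\Gamma$ is exact on quasi-coherent sheaves \cite{Al}. Following \cite{Al}, we require algebraic stacks to have quasi-compact separated diagonal.

Suppose $A$ is complete and local. Geraschenko and Zureick-Brown proved formal GAGA for $\X$ when $\X$ has the resolution property \cite[Theorem 1.1]{GZB}. Alper, Hall and Rydh proved that this hypothesis is satisfied whenever the stabilizers of $\X$ are affine \cite{AHR1,AHR2}. With non-affine stabilizers formal GAGA can fail, as it does for the classifying stack of a degenerating elliptic curve \cite[Example 5.4]{GZB}. It can also hold without the resolution property, as it does for bundles on an elliptic curve modulo translation (Example \ref{E:bun}). This paper explains the difference in terms of the following invariants.

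\begin{definition*}
An algebraic group $G$ over an algebraically closed field has a largest subgroup $G^\ant$ on which all functions are constant, its \emph{anti-affine part}. This subgroup is an extension of an abelian variety $B$ by the product of a torus and a vector group. The extension is classified by a lattice $\Lambda\subseteq B^\vee$ and a subspace $M\subseteq H^1(B,\O)=\Lie B^\vee$, and $M=0$ in positive characteristic \cite{Br1,SS}. We call $(B,\Lambda,M)$ the \emph{triple} of $G$, and set $a(G)=\dim B$ and $u(G)=\dim M$.
\end{definition*}

For $s\in\spec A$, the fiber of $\X$ over $s$ has a unique closed point $x_s$. We write $a(s)$ and $u(s)$ for the invariants of its geometric stabilizer.

\begin{theorem}\label{T:main}
Let $\X\to\spec A$ be a good moduli space of finite type, where $(A,\m,k)$ is a complete Noetherian local ring. Let $\hX$ be the completion of $\X$ along a non-empty closed substack $\Z$ of the closed fiber $\X_0$.
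\begin{enumerate}[i.]
\item The following conditions are equivalent:
\begin{enumerate}
\item[\rm(rank)] The functions $a$ and $u$ are constant on $\spec A$.
\item[\rm(fin)] $H^i(\X,\F)$ is a finite $A$-module for all coherent $\F$ and all $i$.
\item[\rm(comp)] $H^i(\X,\F)\to H^i(\hX,\widehat\F)$ is bijective for all coherent $\F$ and all $i$.
\item[\rm(sep)] $H^2(\X,\F)$ is $\m$-adically separated for all coherent $\F$.
\end{enumerate}
\item Suppose these conditions hold. If $u=0$ (for instance, if $\ch k>0$), then we have
\begin{enumerate}
\item[\rm(GAGA)] The completion functor $\Coh(\X)\to\Coh(\hX)$ is an equivalence.
\end{enumerate}
If $\ch k=0$, then {\rm(GAGA)} is equivalent to
\begin{enumerate}
\item[\rm(exp)] For every local homomorphism from $A$ to a complete discrete valuation ring with fraction field $K$, the triple $(B,\Lambda,M)$ of the closed point of $\X_{\overline K}$ satisfies $\Lambda\cap\exp(M)=0$.
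\end{enumerate}
\end{enumerate}
\end{theorem}

In (exp), the abelian variety $B$ has good reduction by Lemma \ref{L:arc}. The exponential of $B^\vee$ therefore identifies the integral tangent vectors that reduce to zero with the points that reduce to zero. By $\exp(M)$ we mean the image of those such vectors that lie in $M$. We regard (exp) as true when $\ch k>0$.

Completion is an equivalence on derived categories of coherent sheaves exactly when (comp) and (GAGA) hold \cite[\S3]{AHL}. So the theorem gives
\[
D^b_{\mathrm{coh}}(\X)\xrightarrow{\ \sim\ }D^b_{\mathrm{coh}}(\hX)
\quad\Longleftrightarrow\quad \text{(rank) and (exp)}.
\]
It also yields two criteria that mention only (GAGA).

\begin{corollary}\label{C:main}
Let $\X$ and $\Z$ be as in Theorem \ref{T:main}.
\begin{enumerate}[i.]
\item Suppose $\dim A>0$. Then {\rm(GAGA)} holds, along the preimage of $\Z$, for every $\GG_m$-gerbe over every finite $\X$-stack if and only if $a$ is constant and $u=0$. In this case $\X$ has a proper surjection from a cohomologically affine stack $[\spec D/GL_n]$.
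\item Suppose the closed point of $\X$ has affine stabilizer. Then {\rm(GAGA)} holds if and only if $\X$ is the quotient of an affine scheme by $GL_n$ for some $n$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not characterize (GAGA) by itself for all stacks that fail (rank). Example \ref{E:nil} shows that no condition on stabilizers or on maps from valuation rings could do so: two stacks with the same reduction can differ as to (GAGA). Separatedness of the diagonal cannot be dropped, by \cite[Example 5.3]{GZB}.
\end{remark}

\begin{remark}[Related work]
The case $a=0$ of the implication from (rank) to (GAGA) is the theorem of Alper, Hall and Rydh, and their results are an input to our proof. Other extensions of \cite{GZB} treat proper good moduli spaces \cite{St}, derived stacks \cite{HLP}, and reductive groups in positive characteristic \cite{AHL}. The main new step here is Theorem \ref{T:split}. It shows that under (rank), a finite cover of $\X$ is the quotient of a stack with affine stabilizers by a group scheme with anti-affine fibers. This plays the role of Olsson's proper covering theorem \cite{Ol1}, and the d\'evissage that follows it is the usual one.
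\end{remark}

\section{Terminology}\label{S:term}

A \emph{local stack over $A$} is a stack $\X$ as in Theorem \ref{T:main}. We denote its closed point by $x$, the residual gerbe of a point $y$ by $\cG_y$, and the geometric stabilizer by $G_y$. The ideal along which we complete is $\J$, and $\X^{[n]}$ is the $n$-th infinitesimal neighborhood of $\cG_x$. For formal completions we follow \cite[\S2]{GZB}. In particular $R\Gamma(\hX,\widehat\F)=R\varprojlim R\Gamma(\X,\F/\J^n\F)$. We use the basic properties of good moduli spaces \cite[\S4]{Al} freely.

Finite morphisms are representable, and a \emph{finite cover} is a finite surjection. A connected stack finite over a local stack is local. Affine morphisms preserve the anti-affine parts of stabilizers, so (rank) and (exp) pass to finite $\X$-stacks. We put $G^\aff=G/G^\ant$. The group $G^\ant$ is central in $G^0$ and acts trivially on every representation, so $G_{x_s}^\aff$ is linearly reductive for all $s$.

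An \emph{arc} is a morphism from $\spec R$, where $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$, and algebraically closed residue field $\kappa$. Every specialization in a Noetherian stack is realized by an arc.

A stack is \emph{fundamental} if it has the form $[\spec D/GL_n]$. It is \emph{linearly fundamental} if it is also cohomologically affine, in which case quasi-coherent sheaves have no higher cohomology. A stack is \emph{coherently complete} along a closed substack if the corresponding completion functor is an equivalence. We need the following results on Noetherian stacks.
\begin{enumerate}[(A)]
\item A local stack with affine stabilizers is linearly fundamental. A linearly fundamental stack $\W$ is coherently complete along $V(\J)$ if $\Gamma(\O_\W)$ is $\Gamma(\J)$-adically complete \cite[Theorem 1.6, Corollary 1.7, Theorem 6.1]{AHR2}.
\item An adic sequence of thickenings $\W_0\subseteq\W_1\subseteq\cdots$ with $\W_0$ linearly fundamental is the sequence of neighborhoods of $\W_0$ in a linearly fundamental stack $\W$ that is coherently complete along $\W_0$ \cite[Theorem 1.10]{AHR2}. This $\W$ is of finite type over $\Gamma(\O_\W)$ \cite[Theorem A.1]{AHR1}.
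\item If $\W$ is of finite type over $A$ and coherently complete along $\W_0$, and $\Y$ has affine stabilizers, then $\Hom(\W,\Y)\to\varprojlim\Hom(\W_n,\Y)$ is an equivalence \cite[Theorem 1.1]{HR}.
\item If $\W$ is fundamental with a unique closed point, then a morphism from $\W$ to a stack with separated diagonal is representable as soon as it is injective on the stabilizer of that point \cite[Proposition 12.5 of the first arXiv version]{AHR2}.
\item A stack with the resolution property whose good moduli space is proper over $A$ is coherently complete along its closed fiber \cite[Theorem B]{St}.
\end{enumerate}

\begin{lemma}\label{L:basic}
Let $\X$ be a local stack.
\begin{enumerate}[i.]
\item $H^1(\X,-)$ vanishes on quasi-coherent sheaves, so $H^2(\X,-)$ is left exact.
\item $\Coh(\X)\to\Coh(\hX)$ is exact and fully faithful.
\item If $\Z=\cG_x$, then $\Gamma$ is exact on $\Coh(\hX)$ and its values are finite $A$-modules.
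\end{enumerate}
\end{lemma}
\begin{proof}
(i) An extension of $\O_\X$ by a quasi-coherent sheaf is quasi-coherent, so it splits.

(ii) Completion is exact and commutes with sheaf $\Hom$ \cite[\S3]{GZB}, so it suffices to compare global sections. The submodules $\Gamma(\J^n\F)$ contain $\m^n\Gamma(\F)$, and their intersection is zero by Krull's theorem. By Chevalley's lemma they define the $\m$-adic topology. Hence $\Gamma(\F)=\varprojlim\Gamma(\F/\J^n\F)$.

(iii) Exactness follows from the Artin--Rees lemma. The sheaf $\operatorname{gr}_\J(\fF/\m\fF)$ is coherent on the normal cone of $\cG_x$ in $\X_0$, whose good moduli space is $\spec k$. So $\Gamma(\fF)/\m\Gamma(\fF)$ is finite-dimensional. Since $\Gamma(\fF)$ is separated, it is finite.
\end{proof}

\begin{lemma}\label{L:product}
Let $\W$ be a linearly fundamental local stack over $A$, and let $T$ be an $A$-scheme of finite type. Suppose $A$ is Artinian or $T$ is projective. Then $\W\times T$ is coherently complete along $\Z\times T$ for every non-empty closed substack $\Z$ of the closed fiber of $\W$.
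\end{lemma}
\begin{proof}
In the Artinian case, apply (A) over the affine open subsets of $T$ and glue. The projective case follows from (E) and the Artinian case over the rings $A/\m^n$.
\end{proof}

\begin{lemma}\label{L:H2}
Let $G$ have triple $(B,\Lambda,M)$, with $G^\aff$ linearly reductive. For every representation $F$ we have
\[
H^2(BG,F)=\bigl(H^1(B,\O)/M\otimes F^{G^0}\bigr)^{\pi_0(G)}.
\]
\end{lemma}
\begin{proof}
Put $N=G^\ant$. The group $H^2(BN,\O)$ classifies central extensions of $N$ by $\GG_a$. These are commutative, since the commutator is a function on $N\times N$. If $L$ is the linear part of $N$, then $\Hom(L,\GG_a)=M$ and $\Ext^1(L,\GG_a)=0$. Thus $H^2(BN,\O)=\Ext^1(B,\GG_a)/M=H^1(B,\O)/M$, and $G^0$ acts trivially on this space. Now use the Leray spectral sequence for $BG\to BG^\aff$.
\end{proof}

\section{The abelian rank is constant on fibers}

For flat group schemes the inequality in the next lemma is classical \cite[Expos\'e X, \S8]{SGA3}.

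\begin{lemma}\label{L:arc}
Let $\xi$ be an arc in a stack of finite type over $A$, and let $G=\Aut(\xi)$. Then $a(G_\kappa)\le a(G_K)$. If equality holds, the abelian part of $G_K^\ant$ has good reduction. If moreover $\ch\kappa=0$, the reduction is isogenous to the abelian part of $G_\kappa^\ant$.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq G_\kappa^\ant(\kappa)$ be a finite subgroup of order invertible in $\kappa$. We lift it to $G(R/t^n)$ by induction on $n$. The isomorphism classes of lifts of $\xi\bmod t^n$ to $R/t^{n+1}$ form a torsor under the tangent space of the fiber at $\xi_\kappa$. The group $G_\kappa^\ant$ acts trivially on this tangent space. So $\Delta$ acts on the torsor by translations, and hence trivially. Thus every element of $\Delta$ lifts to $G(R/t^{n+1})$. The resulting extension of $\Delta$ by a $\kappa$-vector space splits, which completes the induction.

It follows that $\Delta$ lies in the closure $G^\flat$ of $G_K$ in $G$. The union of these subgroups is dense in $G_\kappa^\ant$, because the quotient by its closure is affine. Hence $G_\kappa^\ant\subseteq G^\flat_\kappa$.

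By \cite[2.3.1, 4.B, 4.C]{An}, flat separated groups of finite type over $R$ are schemes, have quotients by flat closed subgroups, and are affine if their generic fibers are. Let $N$ and $L$ be the closures of $G_K^\ant$ and of its linear part. Then $L$ and $G^\flat/N$ are affine. So $G_\kappa^\ant\subseteq N_\kappa$, and
\[
a(G_\kappa)\le a((N/L)_\kappa)\le\dim(N/L)_\kappa=a(G_K).
\]
If equality holds, then $(N/L)_\kappa$ is proper. For a prime $\ell\ne\ch\kappa$, multiplication by $\ell$ is \'etale on $N/L$. So all $\ell$-power torsion of $(N/L)_K$ is rational, and the N\'eron--Ogg--Shafarevich criterion gives good reduction. If $\ch\kappa=0$, then $N/L$ is smooth and its identity component is the resulting abelian scheme.
\end{proof}

We need a version of the standard lifting property of henselian pairs (cf.\ \cite[\S3]{AHR2}). Its hypothesis holds for local stacks.

\begin{lemma}\label{L:hensel}
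Let $\Y$ be of finite type over $A$, with a unique closed point. Suppose every integral stack finite over $\Y$ has a unique closed point. Let $\mathscr E\to\Y$ be representable, \'etale and of finite type, and let $e\in\mathscr E$ be a point whose residual gerbe maps isomorphically to that of the closed point. Then the generizations of $e$ form an open substack $\Omega$, and $\Omega\to\Y$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $y\in\Y$. Choose a normal integral finite cover $\Y'$ of the closure of $y$ over whose generic point $\mathscr E$ splits into sheets. Then $\mathscr E'=\mathscr E\times_\Y\Y'$ is normal, so it is a disjoint union of irreducible components, one for each sheet. By hypothesis exactly one point $e'\in\mathscr E'$ lies over $e$. Since $\mathscr E'\to\mathscr E$ is closed, the preimage of $\Omega$ is the set of generizations of $e'$.

This set lies in a single component, and it surjects onto $\Y'$ by flatness. So it agrees with that component over a dense open subset of $\Y'$. Hence $\Omega$ contains exactly one geometric point over $y$, and $\Omega$ is constructible by Noetherian induction. It is stable under generization, so it is open. A representable \'etale morphism that is bijective on geometric fibers is an isomorphism.
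\end{proof}

\begin{lemma}\label{L:extend}
Let $\X$ be a normal integral local stack over $A$, let $B$ be an abelian scheme over $A$, and let $\cP$ be a $B$-torsor on a dense open substack. Then a positive multiple of $\cP$ agrees on a dense open substack with a $B$-torsor on $\X$.
\end{lemma}
\begin{proof}
Let $U\to\X$ be a smooth cover by an affine scheme, with groupoid $Q=U\times_\X U$ and identity section $e$. Torsors under an abelian variety over a field have finite order. After taking a multiple, we may therefore trivialize $\cP$ over a dense open subset of $U$. This gives a rational cocycle $c\colon Q\dashrightarrow B$.

We claim that $c$ is regular along $e(U)$. The argument is modeled on Weil's extension theorem \cite[\S4.4]{BLR}. That theorem shows that $c$ is regular along $e(U_1)$ for some open $U_1\subseteq U$ whose complement has codimension at least two. Moreover $c\circ e=0$ on $U_1$. Let $D$ be the strictly henselian local ring of $Q$ at a point of $e(U)$, and let $I\subseteq D$ be the ideal of the section. Let $z$ be a function on an affine neighborhood of the zero section of $B$, and write $c^*z=f/g$ with $f,g\in D$. Each $D/I^n$ is a finite free module over the normal ring $D/I$. So the expansion of $c^*z$ along $e(U_1)$ extends to an element $\zeta$ of the $I$-adic completion $\widehat D$, and $g\zeta=f$. By faithful flatness $f\in gD$. This proves the claim.

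The domain of definition of a rational map to $B$ commutes with smooth pullback. By the cocycle identity, the domain $Q'$ of $c$ is therefore an open subgroupoid. The morphism $\X'=[U/Q']\to\X$ is representable, \'etale and surjective, and $c$ defines a torsor on $\X'$ that is generically identified with $\cP$.

Let $d$ be the degree of $\X'$ over $\cG_x$. Let $\mathscr E$ be the quotient by the symmetric group of the $d$-fold fiber power of $\X'$, formed in \'etale sheaves on $\X$. Adding the $d$ pulled back torsors gives a torsor on the fiber power that is generically identified with $d\cP$. Torsors with such an identification have no automorphisms, so this one descends to $\mathscr E$. The sum of all the points of the fiber of $\X'$ is a section of $\mathscr E$ over $\cG_x$. By Lemma \ref{L:hensel} it extends to a section over $\X$, along which we pull back the torsor.
\end{proof}

A torsor $\cP\to\X$ under a commutative group scheme $S$ induces homomorphisms $G_y\to S$, whose kernels are the stabilizers of $\cP$.

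\begin{proposition}\label{P:torsor}
Let $\X$ be an integral local stack over $A$ with generic point $y$. Let $B$ be an abelian scheme over $A$ that becomes isogenous to the abelian part of $G_y^\ant$ over some extension field. Then some normal integral finite cover of $\X$ carries a $B$-torsor with affine stabilizers.
\end{proposition}
\begin{proof}
After a finite extension of the residue field of $y$, the gerbe $\cG_y$ becomes $BG$ and there is a surjection $G^0\to B$ with affine kernel. The normalization of $\X$ in $BG^0$ is finite, because $A$ is excellent. Apply Lemma \ref{L:extend} on this normalization. The resulting torsor is irreducible and has affine generic stabilizer. By Lemma \ref{L:arc}, all its stabilizers are affine.
\end{proof}

\begin{proposition}\label{P:fibers}
If a point $y$ of a local stack lies over $s\in\spec A$, then $a(G_y)=a(s)$.
\end{proposition}
\begin{proof}
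By Lemma \ref{L:arc}, $a(s)\le a(G_y)$. For the converse we may assume that $A=k$ is algebraically closed and that $y$ is a dense $k$-point. Let $B$ be the abelian part of $G_y^\ant$. After a finite cover, Proposition \ref{P:torsor} gives a $B$-torsor for which $G_y^0\to B$ is surjective. Let $B'$ be the cokernel of $G_x\to B$.

The induced $B'$-torsor is trivial on $\cG_x$. By Lemma \ref{L:basic}(i), it is trivial on every $\X^{[n]}$. So the homomorphism from the inertia stack to $B'$ vanishes on an open neighborhood of the fiber over $x$. This neighborhood contains the whole identity section. Hence $G_y^0\to B'$ is zero, so $B'=0$ and $a(G_x)\ge\dim B$.
\end{proof}

\section{Stacks of constant rank have split finite covers}

In this section $S$ denotes the extension of a projective abelian scheme $B$ over $A$ by a vector group that is classified by a direct summand $M\subseteq H^1(B,\O)$. We require $M=0$ if $\ch k>0$.

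The pushforward of $\O_S$ to $B$ is filtered with quotients $\operatorname{Sym}^nM\otimes\O_B$. The first page of the associated spectral sequence is $\operatorname{Sym}M\otimes\bigwedge H^1(B,\O)$, with the de Rham differential in the variables $M$. Therefore
\begin{equation}\label{E:HS}
H^j(S,\O)=\textstyle\bigwedge^j\bigl(H^1(B,\O)/M\bigr),
\end{equation}
compatibly with base change (cf.\ \cite{Br2}). The same filtration shows that, over a field, a non-trivial line bundle in $\Pic^0(B)$ has no cohomology on $S$. The fibers of $S$ are anti-affine, so a subgroup of a fiber that surjects onto $B$ is the whole fiber.

\begin{definition}
A local stack $\X$ is \emph{split} if for some such $S$ there is an $S$-torsor $q\colon\W\to\X$ such that $\W$ is linearly fundamental and every $G_y\to S$ is surjective.
\end{definition}

In this case $q$ is a homeomorphism. By \eqref{E:HS}, $q^*$ is fully faithful on coherent sheaves and on formal coherent sheaves, and $\Gamma(\O_\W)=A$. The fibers of a split stack are split, and so is every connected stack finite over it.

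\begin{lemma}\label{L:split}
Let $\X$ be split.
\begin{enumerate}[i.]
\item Let $\cG\to\X$ be an affine morphism from a gerbe over a field, with geometric stabilizer $G$. Then $G^\ant\to S$ is surjective with kernel of multiplicative type. In particular $u(G)=\operatorname{rank}M$. This applies to every $\cG_{x_s}$.
\item {\rm(fin)} and {\rm(comp)} hold.
\item {\rm(GAGA)} holds if $M=0$ or $A$ is Artinian. In general it does not depend on $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $G^\ant$ is the anti-affine part of a stabilizer of $\X$, so it surjects onto $S$. Thus $\cG\times_\X\W$ is a gerbe. It is affine over $\W$, so its stabilizer is linearly reductive. The kernel of $G^\ant\to S$ is a commutative normal subgroup of this stabilizer.

(ii) The \v Cech nerve of $q$ is $\W\times S^p$, and
\[
H^j(\W\times S^p,\F)=\Gamma(\X,\F)\otimes_AH^j(S^p,\O).
\]
The second factor is finite and free. So these modules are finite, and each is the limit of the corresponding surjective system for the sheaves $\F/\J^n\F$. The \v Cech spectral sequence gives both claims.

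(iii) The first claim follows by descent from Lemma \ref{L:product}, applied to the stacks $\W\times S^p$. It shows that each thickening of $\Z$ is coherently complete along $\cG_x$, which gives the second.
\end{proof}

\begin{lemma}\label{L:algebraize}
Let $\X$ be a local stack with $a=\dim B$ everywhere, and let $\cP\to\X$ be a $B$-torsor with affine stabilizers. Let $S'$ be a group scheme of the kind above, with a surjection $S'\to B$ whose kernel is affine. Suppose that $S'$ is proper or that $A$ is a field. Suppose $\cP$ lifts to compatible $S'$-torsors $\W_n\to\X^{[n]}$, where $\W_0$ is a gerbe with affine linearly reductive stabilizer. Then $\cP$ lifts to an $S'$-torsor on $\X$ that makes $\X$ split.
\end{lemma}
\begin{proof}
By (A) and (B), the $\W_n$ come from a linearly fundamental stack $\W$. By \eqref{E:HS}, $\Gamma(\O_\W)=A$. By Lemma \ref{L:product} and (C), the formal action of $S'$ algebraizes to an action on $\W$, together with its coherence data. Likewise the maps $\W_n\to\cP$ algebraize to an equivariant map $\W\to\cP$. The quotient $[\W/S']$ is algebraic \cite[Theorem 4.1]{Ro}, and we obtain
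\[
f\colon[\W/S']\longrightarrow[\cP/B]=\X.
\]
This is an isomorphism over every $\X^{[n]}$. So it is \'etale at the unique closed point of its source, and hence everywhere.

The kernels of $f$ on stabilizers are finite, and a single integer $d>0$ kills them. They therefore lie in the stabilizers of $[\W/S'[d]]$. This stack has the finite flat cover $\W$, so it has the form $[U/GL_n]$ for an algebraic space $U$ \cite[Lemma 2.13]{EHKV}. The pullback of $U$ to $\W$ is affine by Serre's criterion, so $U$ is affine by Chevalley's theorem. By (D), $[\W/S'[d]]\to\X$ is representable, and the kernels vanish. Lemma \ref{L:hensel} now shows that $f$ is an isomorphism. All stabilizers surject onto $S'$ by Proposition \ref{P:fibers}.
\end{proof}

\begin{lemma}\label{L:charp}
Suppose $\ch k=p>0$. Let $(\Y_n)$ be a connected finite \'etale cover of $(\X^{[n]})$ with $\Y_0=BG$, and let $\phi\colon G\to B_0$ be a surjection onto an abelian variety with affine kernel. After a finite flat local extension of $A$, there are a formal abelian scheme $\fS$ over $\varprojlim\Gamma(\O_{\Y_n})$ and an $\fS$-torsor $\fW=(\W_n)$ on $(\Y_n)$ with $\W_0=BH$, where $H\subseteq\ker\phi$ is linearly reductive.
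\end{lemma}
\begin{proof}
First work over $\bar k$. Let $T$ be the torus of $G^\ant$ and put $B_1=G^\ant/T$. The map $B_1\to B_0$ is an isogeny, so $B_1$ is central in $G/T$. Write its kernel as $\Phi_m\times\Phi_u$, with $\Phi_m$ of multiplicative type and $\Phi_u$ unipotent. Then $(\ker\phi/T)/\Phi_m$ is a central extension of $G^\aff$ by $\Phi_u$.

The composition factors of $\Phi_u$ are kernels of surjective endomorphisms of $\GG_a$, and $H^i(BG^\aff,\GG_a)=0$ for $i>0$. So this extension splits, and
\[
(G/T)/\Phi_m\cong G^\aff\times S_0,\qquad S_0=B_1/\Phi_m.
\]
The kernel $H$ of $G\to S_0$ is linearly reductive and lies in $\ker\phi$. Extend $A$ so that all this is defined over $k$.

The smooth proper morphism $BH\to BG$ lifts to compatible smooth proper morphisms $\W_n\to\Y_n$, because the obstructions lie in $H^2$ of coherent sheaves on $BH$ \cite{Ol2}. By \cite[Proposition 6.15]{GIT} and rigidity, $\W_n$ is a torsor under an abelian scheme $\mathscr S_n$ over $\Y_n$ that deforms the constant family $S_0$.

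Put $A_n=\Gamma(\O_{\Y_n})$ and suppose $\mathscr S_n$ comes from an abelian scheme $S_n$ over $A_n$. Deformations of abelian schemes are unobstructed. The lifts of $S_n$ to $A_{n+1}$ and the lifts of $\mathscr S_n$ to $\Y_{n+1}$ are both torsors under
\[
H^1(S_0,T_{S_0})\otimes\ker(A_{n+1}\to A_n).
\]
So $\mathscr S_{n+1}$ comes from $A_{n+1}$.
\end{proof}

\begin{lemma}\label{L:abelian}
Let $\X$ be an integral local stack with $a$ constant. After replacing $\X$ by a normal integral finite cover, there are a projective abelian scheme $B$ of dimension $a$ over $A$ and a $B$-torsor on $\X$ with affine stabilizers.
\end{lemma}
\begin{proof}
By Proposition \ref{P:fibers}, all stabilizers have abelian rank $a$. Let $B_y$ be the abelian part at the generic point $y$. By Proposition \ref{P:torsor}, it suffices to find, after a finite cover, a projective abelian scheme over $A$ that is isogenous to $B_y$.

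\underline{Case 1}: $\ch k=0$. After a finite cover, $\X$ is normal and $B_y$, with a polarization and a level structure, defines a rational map from $\X$ to a fine moduli scheme $\mathcal A$. Let $U\to\X$ be smooth with $U$ integral, and let $U'\subseteq U\times\mathcal A$ be the closure of the graph. By the good reduction in Lemma \ref{L:arc}, $U'\to U$ is proper.

Let $v'\in U'$ lie over $v\in U$. By the same lemma, the abelian variety at $v'$ is geometrically isogenous to one defined over $\overline{k(v)}$. In characteristic zero it is then itself defined over $\overline{k(v)}$, together with its polarization and level structure. So $U'\to U$ is quasi-finite, and it is an isomorphism because $U$ is normal. The resulting morphism $\X\to\mathcal A$ factors through $\spec A$.

\underline{Case 2}: $\ch k>0$. Choose a finite flat local extension $A_1$ of $A$ over which $\cG_x$ becomes $BG$. Extend $BG^0\to BG$ to a finite \'etale cover of the completion of $\X_{A_1}$ at its closed point. Enlarging $A_1$, we may apply Lemma \ref{L:charp} to this cover. We obtain a formal abelian scheme $\fS$ over a ring $A'$, and a torsor $\fW$. The ring $A'$ is finite over $A$ by Lemma \ref{L:basic}(iii).

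Choose an arc $\spec R\to\X_{A_1}$ from a point over $y$ to the closed point. By Lemma \ref{L:arc}, $B_y$ gives an abelian scheme $B_R$ over $R$. Apply Proposition \ref{P:torsor} to the closure in $\X_R$ of the generic point of the arc. We obtain a finite cover $\Y$ of this closure and a $B_R$-torsor $\cP$ on $\Y$ with affine stabilizers.

Pull $\fW$ back to the completion of $\Y$ at its closed point. The closed fiber of this pullback is a finite disjoint union of classifying stacks of affine linearly reductive groups over $\kappa$. A multiple of $\cP$ is trivial on this closed fiber, since affine groups have finite image in abelian varieties. The trivialization extends to all thickenings, because $H^1$ vanishes. So the pullback of $\fW$ maps to this multiple of $\cP$.

Restrict this map to an arc $\spec R'\to\Y$ from the generic point to the closed point, lifted to the \'etale cover. We get a local homomorphism $A'\to R'$ and a morphism $\fS_{R'}\to\widehat B_{R'}$ that is $G^\ant$-equivariant on the special fiber. Up to a translation, it is therefore an isogeny.

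Pull back a polarization of $B_{R'}$ to $\fS_{R'}$. After a finite \'etale extension of $A'$, its reduction $\lambda_0$ is defined over the residue field of $A'$. By rigidity of homomorphisms, the locus where $\lambda_0$ lifts is a closed formal subscheme of $\operatorname{Spf}A'$. Its ideal maps to zero in $R'$. So $\fS$ is polarized over the image $A''$ of $A'$ in $R'$, and it algebraizes over $A''$ by Grothendieck's theorem. The component of $\X_{A''}$ through the generic point of the last arc is the required cover.
\end{proof}

\begin{theorem}\label{T:split}
An integral local stack satisfying {\rm(rank)} has a split integral finite cover.
\end{theorem}
\begin{proof}
We may assume that there is a $B$-torsor $\cP\to\X$ as in Lemma \ref{L:abelian}. Every stabilizer surjects onto $B$. Closed substacks of split stacks are split, so we need not keep track of integrality of the final cover.

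Suppose $\ch k>0$. After a finite flat extension of $A$, Lemma \ref{L:charp} applied to $G_x\to B$ gives $\fS$ and $\fW$ on $(\X^{[n]})$. The torsor $\cP$ is trivial on $\W_0$, and hence on $\fW$. This gives a map $\fW\to\cP$, which by rigidity is equivariant for an isogeny $\fS\to\widehat B$. Since $B$ is projective, $\fS$ and the isogeny algebraize. Now apply Lemma \ref{L:algebraize}.

Suppose $\ch k=0$. The obstruction to lifting $\cP$ along an extension of $B$ defines an $A$-linear map
\[
\delta\colon H^1(B,\O)=\Ext^1(B,\GG_a)\longrightarrow H^2(\X,\O).
\]
Put $h=a-u$. Since $G_x$ maps to $B$ with affine kernel, it acts trivially on the abelian part of $G_x^\ant$. By Lemma \ref{L:H2}, there are $c_1,\dots,c_h\in H^1(B,\O)$ such that cup product with the $\delta(c_i)$ gives a bijection
\[
\Gamma(\X,\F)^h\longrightarrow H^2(\X,\F)
\]
for every coherent $\F$ on $\cG_x$. The source is exact in $\F$ and the target is left exact. So the same holds for coherent sheaves on each $\X^{[n]}$. Hence
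\[
\widehat\delta\colon H^1(B,\O)\longrightarrow\varprojlim H^2(\X^{[n]},\O)\cong A^h
\]
is surjective. Its kernel $M$ is a direct summand of rank $u$. Let $S$ be the corresponding vector extension.

By construction $\cP$ lifts to $S$-torsors $\W_n$ on the $\X^{[n]}$. These can be chosen compatibly, since $H^1$ vanishes. The kernel of $G_x^\ant\to S$ has no unipotent part, because $u(G_x)=\operatorname{rank}M$. So $\W_0$ is a gerbe with affine linearly reductive stabilizer. If $A$ is a field, Lemma \ref{L:algebraize} finishes the proof, and it also shows that $\ker\delta=M$.

In general, apply this last statement to the generic fiber of $\X$. Since $u$ is constant, $\ker\delta$ has rank $u$. It is contained in $M$. It is also saturated, because $H^2(\X,\O)$ is torsion-free by left exactness. So $\ker\delta=M$, and $\cP$ lifts to an $S$-torsor $\cP'$ on $\X$. All stabilizers surject onto $S$, so $\cP'\to\cP\to\X$ are homeomorphisms. It remains to show that $\cP'$ is linearly fundamental.

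We check the hypothesis of Lemma \ref{L:hensel} for $\cP'$. An integral stack finite over $\cP$ is proper over $\X$. Its Stein factorization is a local stack, so its fiber over $x$ is connected. That fiber is also finite, so the stack has a unique closed point. Now consider a normal integral stack finite over $\cP'$. It is the normalization of the closure of a point in a finite \'etale cover of its residual gerbe. The fibers of $\cP'\to\cP$ are affine spaces in characteristic zero, so this cover descends to $\cP$. Normalization commutes with smooth base change. Our stack is thus the pullback of an integral stack finite over $\cP$, to which it is homeomorphic.

By (B) and (C), the neighborhoods of the closed point of $\cP'$ come from a linearly fundamental local stack $\W$ over $A$ with a morphism $\W\to\cP'$. This morphism is an isomorphism on those neighborhoods, so it is \'etale. It is representable by (D), and it is an isomorphism by Lemma \ref{L:hensel}.
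\end{proof}

\section{Proof of Theorem \ref{T:main}}

We first interpret (exp) on a split stack. Suppose $\ch k=0$ and $q\colon\W\to\X$ is a splitting. Let $\xi\colon\spec R\to\W$ be an arc from a point $x_s$ to the closed point. After enlarging the valuation ring, every homomorphism $A\to R$ in (exp) is induced by such an arc, because $\W_R$ is a local stack.

Let $N\subseteq\Aut(q\xi)$ be the closure of the anti-affine part of the generic fiber. Both fibers of $N$ surject onto $S$ (for the special fiber, see the proof of Lemma \ref{L:arc}). So $N\to S_R$ is faithfully flat, with flat kernel $C\subseteq\Aut(\xi)$. By Lemma \ref{L:split}(i), we may enlarge $R$ so that $C_K$ is diagonalizable. A character $\chi$ of $C_K$ extends to the smooth group $C$, since its order of vanishing is a homomorphism from the finite group $\pi_0(C_\kappa)$ to $\mathbb Z$. Let $L_\chi$ be the line bundle on $S_R$ associated to $\chi$ and the $C$-torsor $N$.

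Write $\rho\colon S_R=\W\times_\X\spec R\to\W$ for the projection. For $\E\in\Coh(\W)$, the sheaf $\rho^*\E$ is associated to the torsor $N$ and the $C$-module $\xi^*\E$.

\begin{lemma}\label{L:exp}
Condition {\rm(exp)} fails for $A\to R$ if and only if $L_\chi$ is trivial on the formal scheme $\widehat S_R$ for some $\chi\ne0$.
\end{lemma}
\begin{proof}
We have $\Pic(S_R)=\Pic(B_R)$, and $\chi\mapsto L_\chi$ takes values in $B^\vee(R)$. This map is injective, because $N_K$ is anti-affine. An element of $B^\vee(R)$ that is trivial on $S_\kappa$ is trivial on $B_\kappa$, so it equals $\exp(c)$ with $c\in tH^1(B_R,\O)$. Taking logarithms of transition functions and using \eqref{E:HS}, we see that it is trivial on $\widehat S_R$ exactly when $c\in tM_R$.

There is an isogeny from the abelian part of $N_K$ to $B_K$. Pullback along it maps the group of the $L_\chi$ onto the lattice of $N_K$, and maps $M_K$ onto the subspace of $N_K$. It has finite kernel, and it is bijective on the torsion-free groups of points that reduce to zero. The lemma follows.
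\end{proof}

\step{(rank)$\Rightarrow$(fin), (comp)}
Every coherent sheaf has a finite filtration whose quotients are torsion-free sheaves on integral closed substacks. By Theorem \ref{T:split}, such a quotient $\F$ embeds in a sheaf $\F'=\nu_*\nu^*\F$, where $\nu$ is finite with split source. Both assertions hold for $\F'$ by Lemma \ref{L:split}(ii).

If $H^{i-1}$ is finite for all coherent sheaves, then the sequence $0\to\F\to\F'\to\F'/\F\to0$ shows that $H^i(\X,\F)$ is finite. This proves (fin) by induction. Likewise, suppose the cone of the comparison map lies in degrees $\ge i$ for all coherent sheaves. The same sequence shows that it lies in degrees $\ge i+1$. This proves (comp).

\step{(fin) or (comp)$\Rightarrow$(sep)}
The first implication is Krull's theorem. For the second, the vanishing of $H^1$ gives $H^2(\hX,\widehat\F)=\varprojlim H^2(\X,\F/\J^n\F)$, and the $n$-th term is killed by $\m^n$.

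\step{(sep)$\Rightarrow$(rank)}
We compare a point $s\ne\m$ with $\m$. Over a dense open subset of $\overline{\{s\}}$, the closure of $x_s$ is a gerbe whose fibers are the points $x_{s'}$. After a generically finite base change, we can spread out the anti-affine part of the stabilizer, its affine quotient, and its triple. So $a$ and $u$ are constant on a dense open subset of $\overline{\{s\}}$. We may therefore assume that $\overline{\{s\}}$ has dimension one.

Condition (sep) passes to finite $\X$-stacks. Replacing $\X$ by a finite cover of the closure of $x_s$, we may assume that $A$ is a discrete valuation ring with uniformizer $t$, that $\X$ is normal and integral, and that its generic fiber is $BG$ with $G$ connected. By Lemma \ref{L:arc}, $a(s)\ge a(\m)$. It therefore suffices to prove
\begin{equation}\label{E:two}
a(s)-u(s)\le a(\m)-u(\m)\qquad\text{and}\qquad u(s)\le u(\m).
\end{equation}

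\underline{The first inequality.}
The module $H^2(\X,\O)$ is separated, and its reduction modulo $t$ embeds in $H^2(\X_0,\O)$. By Lemma \ref{L:H2}, its rank is $a(s)-u(s)$. So it suffices to show that $\dim H^2(\X_0,\O)\le a(\m)-u(\m)$.

Let $\Pi=\pi_0(G_x)$. Its order is invertible in $k$, since $G_x^\aff$ is linearly reductive. After an unramified extension of $A$, there is a $\Pi$-torsor $\cG^0\to\cG_x$ with stabilizer $G_x^0$. Extend it to the $\X^{[n]}$, and let $A'$ be the ring of functions on the resulting formal cover. Then $A'$ is finite over $A=(A')^\Pi$. It embeds in the completed strictly henselian local ring of a smooth chart at a point over $x$, which is a domain because $\X$ is normal. By the normal basis theorem, $A'[1/t]$ is a summand of the regular representation of $\Pi$. Hence so is $A'/tA'$.

The stack $\X_0$ satisfies (rank) trivially, so it satisfies (comp) along $\cG_x$. With $\J$ the ideal of $\cG_x$ in $\X_0$, Lemma \ref{L:H2} gives
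\begin{align*}
\dim H^2(\X_0,\O)&\le\sum_n\dim H^2(\cG_x,\J^n/\J^{n+1})
=\dim\bigl(H^2(\cG^0,\O)\otimes A'/tA'\bigr)^\Pi\\
&\le\dim H^2(\cG^0,\O)=a(\m)-u(\m).
\end{align*}

\underline{The second inequality.}
Let $V\subseteq G^\ant$ be the vector part, of dimension $r=u(s)$. Along any arc starting at the generic point, the closure $\overline V$ is flat and affine, with unipotent special fiber of dimension $r$. If $\ch k>0$, then $G_x$ contains no copy of $\GG_a$, so $r=0$.

Suppose $\ch k=0$. We modify $\X$ in the manner of Kirwan's and Reichstein's blow-ups (see \cite{ER}). Let $\omega$ be the conormal sheaf of the identity section of the inertia stack. On $BG$, the subspace $\Lie V$ defines a quotient of $\omega$ of rank $r$. This quotient is a trivial bundle, because $V$ is central. After scaling, the image of $\bigwedge^r\omega\to\O_\X[1/t]$ is an ideal $\mathcal I$ that contains a power of $t$. Write $\Gamma(\mathcal I^n)=t^{e_n}A$. The graded ring $\bigoplus\Gamma(\mathcal I^n)$ is Noetherian, being the good moduli space of a Noetherian stack. So there is an $n>0$ with $e_{mn}=me_n$ for all $m$. Then
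\[
\X'=\spec_\X\O_\X[\mathcal I^n/t^{e_n}]
\]
is an integral local stack over $A$ with generic fiber $BG$. On $\X'$ the ideal $\mathcal I$ becomes invertible. So our quotient extends to a locally free quotient of the pullback of $\omega$.

Take an arc in $\X'$ from the generic point to the closed point $x'$. Then $\overline V_\kappa\subseteq G_{x'}$. Its Lie algebra is dual to the fiber of the extended quotient, and is therefore stable under $G_{x'}$. Thus $\overline V_\kappa$ is a connected unipotent normal subgroup. It lies in $G_{x'}^\ant$, because $G_{x'}^\aff$ is reductive. Hence $r\le u(G_{x'})$.

Finally, $\cG_{x'}\to\X_0$ is affine. Choose a component of $\X_0$ containing its image, and pull $\cG_{x'}$ back to a split finite cover of that component. Lemma \ref{L:split}(i) shows that $u(G_{x'})=u(G_x)$. This proves \eqref{E:two}, and with it part (i).

\step{Reduction of part (ii) to split stacks}
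Assume (rank). Completion is flat and commutes with $R\mathcal Hom$ of coherent sheaves. So by (comp), it is bijective on $\Ext$ groups. Algebraizable formal sheaves are therefore closed under kernels, cokernels and extensions.

We claim that (GAGA) holds for $\X$ if and only if it holds for all split stacks finite over $\X$. In one direction, a formal sheaf on a finite $\X$-stack is a formal sheaf on $\X$ with an action of a coherent algebra, and both the sheaf and the action algebraize.

For the converse we use Noetherian induction. Assume that all formal sheaves killed by a non-zero ideal of $\O_\X$ are algebraizable. Closure under extensions lets us assume that $\X$ is integral. Let $\nu\colon\X'\to\X$ be a split finite cover, and let $\nu_2\colon\X'\times_\X\X'\to\X$ be the induced map. For a formal sheaf $\fF$, the equalizer $\fF'$ of
\[
\nu_*\nu^*\fF\rightrightarrows\nu_{2*}\nu_2^*\fF
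\]
is algebraizable. Since $\nu$ is generically faithfully flat, the kernel and cokernel of $\fF\to\fF'$ are killed by a non-zero ideal. So $\fF$ is algebraizable, proving the claim.

If $u=0$, Lemma \ref{L:split} now gives (GAGA). Condition (exp) can also be tested on split finite $\X$-stacks. So from now on $\X$ is split, $\ch k=0$, and $\Z=\cG_x$.

\step{(exp)$\Rightarrow$(GAGA)}
We use the same induction, so $\X$ is integral, with generic point $y$ over $s$. Let $\fF$ be a formal coherent sheaf. By (A), $q^*\fF=\widehat\E$ for some $\E\in\Coh(\W)$. Let $C_y$ be the kernel of $G_y^\ant\to S$. We claim that $C_y$ acts trivially on the fiber $\E_y$.

Suppose first that $y=x_s$, and choose an arc $\xi$ as above. The completion of $\rho^*\E$ is pulled back from $R$, so it is globally generated. If $\chi$ is a weight of $C_y$ on $\E_y$, then $L_\chi$ is a quotient of $\rho^*\E$. So $L_\chi$ has a formal section that does not vanish at the origin. By the remarks following \eqref{E:HS}, $L_\chi$ is trivial on $S_\kappa$ and this section is constant there. Hence $L_\chi$ is formally trivial, and $\chi=0$ by Lemma \ref{L:exp}.

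Suppose next that $y\ne x_s$, and let $\mathcal I\ne0$ be the ideal of the closure of $x_s$. By induction the sheaves $\fF/\mathcal I^n\fF$ are algebraizable, so the sheaves $\E/\mathcal I^n\E$ descend compatibly to $\X$. By Lemma \ref{L:split}(iii), the fiber $\X_s$ is coherently complete along $x_s$. So $\E|_{\W_s}$ descends to $\X_s$. Since $G_y^\ant$ acts trivially on every representation of $G_y$, the claim follows.

The stabilizer of $y$ in $\W$, modulo $C_y$, is $G_y^\aff$. By the claim, $\E_y$ therefore descends to $\cG_y$. Choose a coherent subsheaf $\F\subseteq q_*\E$ such that $q^*\F\to\E$ is generically an isomorphism. Since $q^*$ is fully faithful, this map comes from a map $\widehat\F\to\fF$. Its kernel and cokernel are killed by a non-zero ideal, so $\fF$ is algebraizable.

\step{(GAGA)$\Rightarrow$(exp)}
Let $\xi$ be an arc as above, and suppose $L_\chi$ is formally trivial. We must show that $\chi=0$. Replace $\X$ by the reduced closure of $y=x_s$. Since $\W$ has a faithful vector bundle, it has a vector bundle $\E$ such that $\xi^*\E$ contains a line of weight $\chi$. Then $L_\chi\subseteq\rho^*\E$. So $\rho^*\E$ has a formal section whose value at the origin is non-zero of weight $\chi$.

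Since $q$ is flat, the complexes $Rq_*(\E/\J^{n+1}\E)$ on $\X^{[n]}$ are compatible under derived pullback. The first of them is perfect: on the geometric fiber of $q$ over $x$, the bundle $\E$ is a sum of line bundles from $\Pic^0(B)$ by Lemma \ref{L:split}(i), and these have finite-dimensional cohomology. So on the completion of any smooth affine chart, the limit is a perfect complex whose formation commutes with base change \cite[Tag 0CQG]{Stacks}. Its cohomology modules define formal coherent sheaves on $\X$.

By (GAGA), these are the completions of sheaves $\mathcal H^i\in\Coh(\X)$. The $\mathcal H^i$ are locally free near $y$, so
\[
(q\xi)^*\mathcal H^0\otimes_RK=H^0(\widehat S_R,\rho^*\E)\otimes_RK.
\]
By Lemma \ref{L:basic}(ii), the formal counit is induced by a map $q^*\mathcal H^0\to\E$. Along $\xi$ this map is evaluation at the origin. Its generic image is therefore a quotient of a representation of $G_y$, on which $C_K\subseteq G_y^\ant$ acts trivially. It contains a non-zero vector of weight $\chi$, so $\chi=0$.
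\hfill$\square$

\section{Application to twisted sheaves and quotient structure}

For $\F\in\Coh(\X)$, let $\X[\F]=\spec_\X(\O_\X\oplus\F)$ be the trivial square-zero extension. Then $H^2(\X,\F)$ is a direct summand of $H^2(\X[\F],\GG_m)$. We write $\Y_\alpha$ for the $\GG_m$-gerbe defined by $\alpha\in H^2(\X,\F)$. It is a local stack.

\begin{lemma}\label{L:gerbe}
If $0\ne\alpha\in\bigcap_n\m^nH^2(\X,\F)$, then {\rm(GAGA)} fails for $\Y_\alpha$.
\end{lemma}
\begin{proof}
The class $\alpha$ vanishes in every $H^2(\X,\F/\J^n\F)$. The resulting trivializations can be chosen compatibly, because $H^1$ vanishes. So $\Y_\alpha$ has a formal line bundle of weight one. An algebraization would be a line bundle of weight one, and would trivialize the gerbe.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(i) Finite morphisms and $\GG_m$-gerbes preserve $a$ and $u$, so sufficiency follows from Theorem \ref{T:main}. When $u=0$ the torsors in Theorem \ref{T:split} are proper, and their disjoint union over the components of $\X$ is the required proper surjection.

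Conversely, suppose all the gerbes satisfy (GAGA). Lemma \ref{L:gerbe} gives (sep), and hence (rank). Suppose $u>0$. Pass to a split integral finite $\X$-stack whose base has positive dimension, and choose non-zero elements $t\in\m$ and $c\in M$. The point $\exp(tc)\in B^\vee(A)$ defines an extension $\widetilde S$ of $S$ by $\GG_m$. Its generic fiber is anti-affine, because this point has infinite order. Consider the gerbe of lifts of $\W$ to an $\widetilde S$-torsor. At the closed point of its generic fiber, the anti-affine part of the stabilizer surjects onto $\widetilde S$. So its lattice contains the pullback of $\exp(tc)$, and (exp) fails. This contradicts Theorem \ref{T:main}(ii).

(ii) A quotient stack satisfies (GAGA) by (A). Conversely, by Proposition \ref{P:fibers} and (A), the thickenings of $\Z$ are linearly fundamental. So a faithful vector bundle on $\Z$ extends to $\hX$, as in \cite[\S3]{GZB}. By (GAGA) it algebraizes to a vector bundle on $\X$. The subgroup of the inertia stack acting trivially on this bundle is trivial over $x$, so all its fibers have dimension zero. It contains every $G_y^\ant$. So all stabilizers are affine, and (A) applies.
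\end{proof}

\section{Examples and counterexamples to formal GAGA}

Throughout this section $A=\mathbb C[[t]]$.

\begin{example}[Formal GAGA without enough vector bundles]\label{E:bun}
Let $E$ be a complex elliptic curve. It acts by translation on the stack of semistable $SL_2$-bundles on $E$, and it acts trivially on the good moduli space $\mathbb P^1$. Let $\X$ be the pullback of the quotient stack to the complete local ring of $\mathbb P^1$ at the trivial bundle.

The closed point of $\X$ has stabilizer $E\times SL_2$. The generic point is $L\oplus L^{-1}$ with $L$ of infinite order, and its stabilizer is the anti-affine extension of $E$ by $\GG_m$ defined by $L$. So $a=1$ and $u=0$, and (fin), (comp) and (GAGA) hold. However, the generic stabilizer acts trivially on every vector bundle. By specialization the diagonal torus, and hence all of $SL_2$, acts trivially on the fiber at $x$. So $\X$ does not have the resolution property.
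\end{example}

\begin{example}[The exponential obstruction]
Let $B$ be a complex abelian surface, let $M\subseteq H^1(B,\O)$ be a line, and let $0\ne c\in H^1(B,\O)$. Let $G$ be the extension of $B_A$ by $\GG_a\times\GG_m$ defined by $M$ and $\exp(tc)$. Then $BG$ is a split local stack, with $\W=B\GG_m$. So (fin) and (comp) hold. The generic lattice is generated by $\exp(tc)$, so (GAGA) holds if and only if $c\notin M$. Neither the special fiber of $G$ nor the ranks of its generic fiber depend on $c$.

When $c\in M$, the offending formal character restricts to an exponential on $\GG_a$. It thus carries the counterexample of \cite[Example 5.2]{GZB} over to a stack that has a good moduli space.
\end{example}

\begin{example}[Formal GAGA by itself depends on nilpotents]\label{E:nil}
Take a stable curve of genus two over $A$ with smooth generic fiber, whose special fiber is an elliptic curve with two points glued. Suppose the difference of the two points has infinite order, and let $G$ be the relative $\Pic^0$. Both fibers of $G$ are anti-affine, so $\Gamma(G,F\otimes\O_G)=F$ for every finite $A$-module $F$. Thus $G$ acts trivially on all such modules. It follows that $\X=BG$ is a local stack with $\Coh(\X)=\Coh(\spec A)$, and that it satisfies (GAGA).

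On the other hand, $a$ drops from $2$ to $1$. By Theorem \ref{T:main}(i), there are a coherent sheaf $\F$ and a non-zero class $\alpha\in\bigcap_n\m^nH^2(\X,\F)$. By Lemma \ref{L:gerbe}, (GAGA) fails for $\Y_\alpha$. It holds for $\Y_0=\X[\F]\times B\GG_m$, whose coherent sheaves are finite graded modules over a finite $A$-algebra. Both stacks have reduction $\X\times B\GG_m$. In particular they have the same stabilizers and the same maps from valuation rings.
\end{example}

\begin{thebibliography}{EHKV}
\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem[AHL]{AHL} J. Alper, J. Hall, D. B. Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.
\bibitem[AHR1]{AHR1} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
\bibitem[AHR2]{AHR2} J. Alper, J. Hall, D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162. Numbering refers to the 2025 version unless stated otherwise.
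\bibitem[An]{An} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[Br1]{Br1} M. Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009).
\bibitem[Br2]{Br2} M. Brion, \emph{The coherent cohomology ring of an algebraic group}, Algebr. Represent. Theory 16 (2013).
\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001).
\bibitem[ER]{ER} D. Edidin, D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. 170 (2021).
\bibitem[GIT]{GIT} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.
\bibitem[GZB]{GZB} A. Geraschenko, D. Zureick-Brown, \emph{Formal GAGA for good moduli spaces}, Algebr. Geom. 2 (2015), arXiv:1208.2882.
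\bibitem[HLP]{HLP} D. Halpern-Leistner, A. Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).
\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).
\bibitem[Ol1]{Ol1} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).
\bibitem[Ol2]{Ol2} M. Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. 253 (2006).
\bibitem[Ro]{Ro} M. Romagny, \emph{Group actions on stacks and applications}, Michigan Math. J. 53 (2005).
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem[SS]{SS} C. Sancho de Salas, F. Sancho de Salas, \emph{Principal bundles, quasi-abelian varieties and structure of algebraic groups}, J. Algebra 322 (2009).
\bibitem[St]{St} G. S{\ae}d\'en St{\aa}hl, \emph{Good Hilbert functors}, arXiv:1611.00976.
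\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\end{thebibliography}

\end{document}
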